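\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{named}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\utr}{\trianglelefteq}
\newcommand{\nutr}{\ntrianglelefteq}
\newcommand{\dtr}{\vartriangleleft_{\neq}}
\newcommand{\DD}{\mathrel{\delta}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\JE}{JE}

\begin{document}

\title[The Gr\"atzer--Wehrung theorem on join-dependency]
{A short proof of the Gr\"atzer--Wehrung theorem on the
join-dependency relation of a finite lattice}
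\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The join-dependency relation of a finite lattice $L$ generates a
quasi-ordering $\utr_L$ on the set $\J(L)$ of join-irreducible
elements. We give a short proof, directly from the definitions, of the
following result of G.~Gr\"atzer and F.~Wehrung:

\begin{named}{Theorem}
A finite quasi-ordered set $\langle P,\utr\rangle$ is isomorphic to
$\langle\J(L),\utr_L\rangle$, for some finite lattice $L$, if and only
if none of the sets $\{x\in P\mid p\utr x\}$, for $p\in P$, has exactly
two elements. The lattice $L$ can then be chosen atomistic.
\end{named}

We obtain $L$ by adding at most one point to each hereditary subset of
$P$ and taking all intersections. No minimal join-covers and no formula
for the closure of a set are needed.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{GW}, G.~Gr\"atzer and F.~Wehrung determined the quasi-orderings
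that are generated by the join-dependency relation $\DD_L$ of a finite
lattice~$L$:

\begin{named}{Representation of quasi-orderings}
A quasi-ordering $\utr$ of a finite set arises in this way if and only
if no principal upper set has exactly two elements. In that case there
is a finite atomistic lattice whose join-dependency relation is, up to
isomorphism, $\utr$ with the diagonal removed.
\end{named}

From this they derived the least number of join-irreducible elements in
a finite lattice with a prescribed congruence lattice.

Their proof, the only earlier one we know of, rests on the description
of $\DD_L$ by \emph{minimal pairs}, that is, by minimal nontrivial
join-covers; see R.~Freese, J.~Je\v zek, and J.\,B. Nation
\cite[Lemma~2.31]{FJN}. Necessity is deduced from this description. For
sufficiency, they define a lattice of sets by a closure rule, prove that
one application of the rule produces a closed set, classify all the
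minimal pairs of the lattice, and use the description again to recover
$\DD_L$.

We remove these steps by working with the large sets that omit a point,
instead of the small sets that generate it. The new ingredient is an
\emph{almost hereditary} set: a hereditary set with at most one point
added. Let $L$ consist of the intersections of such sets. If $p\utr q$,
then $p$ depends on $q$, because of two distinct points in an almost
hereditary set, one must lie in the hereditary part. If $p\nutr q$, then
$p$ does not depend on $q$, because an almost hereditary set omitting
$p$ can be enlarged by everything below $q$. This is the whole
verification; see Theorem~\ref{T:Main}. Necessity takes one maximal and
one minimal choice; see Lemma~\ref{L:Two}. Neither direction uses a
quoted result.

The lattice $L$ turns out to be the lattice of \cite{GW}, as we show in
the Note after Theorem~\ref{T:Main}. Our contribution is its description
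by almost hereditary sets and the resulting proof. Presenting a closure
system by generators, rather than by rules, is a classical device. The
two choices in Lemma~\ref{L:Two} are the familiar ones behind the
description of $\DD_L$ by arrow relations; see \cite[Lemma~11.10]{FJN},
or L.~Santocanale and F.~Wehrung \cite[Lemma~2.1]{SW}.

Section~\ref{S:Number} is not needed for the main theorem. It gives a
condensed derivation of the formula of \cite{GW} for the least number of
join-irreducibles.

\section{Basic concepts}

Let $L$ be a finite lattice. An element of $L$ is
\emph{join-irreducible} if it is not the join of the elements strictly
below it; in particular, $0$ is not join-irreducible. These elements
form the set $\J(L)$, and each $q\in\J(L)$ has a unique lower cover
$q_*$. The lattice is \emph{atomistic} if each of its elements is a join
of atoms; then $\J(L)$ equals the set $\At(L)$ of atoms.

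The \emph{join-dependency relation} goes back to A.~Day \cite{Day}. For
$p,q\in\J(L)$, we write $p\DD_Lq$ if $p\ne q$ and
\begin{equation}\label{Eq:D}
p\leq q\vee x\quad\text{and}\quad p\nleq q_*\vee x,
\qquad\text{for some }x\in L.
\end{equation}
Its reflexive and transitive closure is denoted by $\utr_L$.

Let $\utr$ be a \emph{quasi-ordering} on a set $P$, that is, a reflexive
and transitive relation. We write $p\dtr q$ if $p\utr q$ and $p\ne q$,
and we put
\[
\up p=\{x\in P\mid p\utr x\},\qquad \dn p=\{x\in P\mid x\utr p\}.
\]
A subset $H$ of $P$ is \emph{hereditary} if $p\utr q$ and $q\in H$ imply
that $p\in H$. The sets $\varnothing$, $P$, and $\dn q$ are hereditary,
and so is any union of hereditary sets.

\section{The relation $\DD$ on a finite lattice}

A join-irreducible element cannot depend on exactly one element:

\begin{lemma}\label{L:Two}
Let $L$ be a finite lattice. If $p\DD_Lq$, then $p\DD_Lr$ for some
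$r\ne q$.
\end{lemma}

\begin{proof}
Take $x$ as in \eqref{Eq:D}. Then $p\nleq x$; also $p\nleq q$, since
$p<q$ would give $p\leq q_*$. Choose $m\geq q$ maximal with $p\nleq m$.
Since $p\leq q\vee x$, we have $x\nleq m$. Choose $r\leq x$ minimal with
$r\nleq m$.

Everything strictly below $r$ is below $m$, so $r\in\J(L)$ and
$r_*\leq m$. Thus $p\nleq r_*\vee m$, while $p\leq r\vee m$ by the
maximality of $m$. Finally, $r\ne p$ because $p\nleq x$, and $r\ne q$
because $q\leq m$.
\end{proof}

\section{Finite atomistic lattices from almost hereditary sets}

\begin{definition}
A subset of a quasi-ordered set is \emph{almost hereditary} if it can be
written as $H\cup E$, where $H$ is hereditary and $|E|\leq1$.
\end{definition}

We now prove the main result of \cite{GW}, Theorem~3.1 there, in its
full form:

\begin{theorem}\label{T:Main}
For a finite quasi-ordered set $\langle P,\utr\rangle$, the following
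are equivalent:
\begin{enumerate}
\item[\textup{(i)}]
$\langle P,\utr,\dtr\rangle\cong\langle\At(L),\utr_L,\DD_L\rangle$, for
some finite atomistic lattice $L$.
\item[\textup{(ii)}]
$\langle P,\utr\rangle\cong\langle\J(L),\utr_L\rangle$, for some finite
lattice $L$.
\item[\textup{(iii)}] $|\up p|\ne2$, for every $p\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}\hfill

(i)$\Rightarrow$(ii) holds because $\At(L)=\J(L)$.

(ii)$\Rightarrow$(iii). Identify $P$ with $\J(L)$. If $\up p\ne\{p\}$,
then $p\DD_Lq$ for some $q$, and Lemma~\ref{L:Two} supplies a third
element $r$ of $\up p$.

(iii)$\Rightarrow$(i). Let $L$ be the set of all intersections of almost
hereditary subsets of~$P$. Under inclusion, $L$ is a lattice, in which
$X\vee Y$ is the intersection of the almost hereditary sets containing
$X\cup Y$. The empty set and the singletons are almost hereditary. Hence
$L$ is atomistic, its atoms are the singletons, and
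$\{q\}_*=\varnothing$. So for distinct $p,q\in P$, the relation
$\{p\}\DD_L\{q\}$ means that
\begin{equation}\label{Eq:Atoms}
p\in\{q\}\vee X\quad\text{and}\quad p\notin X,
\qquad\text{for some }X\in L.
\end{equation}

\emph{Let $p\utr q$.} By (iii), there is an $r\in\up p-\{p,q\}$. If an
almost hereditary set $H\cup E$ contains $q$ and $r$, then $H$ contains
one of them, and therefore contains $p$. Thus \eqref{Eq:Atoms} holds
with $X=\{r\}$.

\emph{Let $p\nutr q$.} If $X\in L$ omits $p$, then so does some almost
hereditary set $G\supseteq X$. The set $G\cup\dn q$ is again almost
hereditary, contains $\{q\}\cup X$, and omits $p$. Thus
\eqref{Eq:Atoms} fails.

The bijection $p\mapsto\{p\}$ therefore carries $\dtr$ onto $\DD_L$.
Taking reflexive and transitive closures, we see that it carries $\utr$
onto $\utr_L$.
\end{proof}

\begin{note}
The lattice used in \cite{GW} consists of the \emph{closed} sets: those
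that contain $p$ whenever they contain two distinct elements of $\up p$.
It coincides with $L$. Indeed, almost hereditary sets are closed, by the
argument in the case $p\utr q$, and hence so are their intersections.
Conversely, if $X$ is closed and $p\notin X$, then
$(P-\up p)\cup(X\cap\up p)$ is an almost hereditary set that contains
$X$ and omits $p$. So $X\in L$.
\end{note}

\section{The least number of join-irreducibles}\label{S:Number}

For a finite distributive lattice $D$, the \emph{join-excess} $\JE(D)$
of \cite{GW} is the minimum of $|\J(L)|-|\J(D)|$ over the finite
lattices $L$ whose congruence lattice $\Con L$ is isomorphic to $D$. To
compute it, we use two classical facts. First, a finite distributive
lattice is determined by its poset of join-irreducible elements. Second,
for a finite lattice $L$, the poset $\J(\Con L)$ is isomorphic to the
poset obtained from $\langle\J(L),\utr_L\rangle$ by identifying $p$ and
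$q$ whenever $p\utr_Lq\utr_Lp$; see
\cite[Theorem~2.30 and Lemma~2.36]{FJN}.

Following \cite{GW}, we call a pair $\langle p,q\rangle$ in a finite
poset a \emph{spike} if $p<q$ and $\up p=\{p,q\}$. For a maximal element
$q$, let $s(q)$ be the number of spikes $\langle p,q\rangle$. The next
result restates Theorems~5.2 and~5.3 of \cite{GW}. The count is theirs,
with the lower and the upper bound obtained together.

\begin{theorem}
Let $D$ be a finite distributive lattice, and let $M$ be the set of
maximal elements of the poset $Q=\J(D)$. Then
\[
\JE(D)=\sum_{q\in M}\min\{s(q),2\},
\]
and this value is attained by an atomistic lattice.
\end{theorem}

\begin{proof}
A finite quasi-ordered set with quotient poset $Q$ is specified by
choosing a class size $w(p)\geq1$ for each $p\in Q$. By
Theorem~\ref{T:Main}, it comes from a finite lattice, or equivalently
from a finite atomistic lattice, exactly when
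\[
\sum_{x\geq p}w(x)\ne2,\qquad\text{for all }p\in Q.
\]
We have to minimize the cost $\sum_{p\in Q}(w(p)-1)$ under these
constraints.

The constraint at $p$ is automatic if $|\up p|\geq3$. The others say
that $w(q)\ne2$ for $q\in M$, and that $w(p)+w(q)\ne2$ for every spike
$\langle p,q\rangle$. The sets
\[
S_q=\{q\}\cup\{p\mid\langle p,q\rangle\text{ is a spike}\},
\qquad q\in M,
\]
are pairwise disjoint, so we put $w=1$ outside them and minimize on each
$S_q$ separately. If $w(q)\geq3$, then the constraints on $S_q$ all
hold, and the least cost is $2$. If $w(q)=1$, then they require
$w(p)\geq2$ at the other $s(q)$ points, and the least cost is $s(q)$.
\end{proof}

Since $\min\{s(q),2\}\leq\frac23(s(q)+1)=\frac23|S_q|$, we also recover
the bound $\JE(D)\leq\frac23|\J(D)|$ of \cite{GW}. Equality holds when
$\J(D)$ consists of two incomparable elements and a top.

\section{Open problems}

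The proof above does not settle the following two questions, raised in
Problems~1 and~4 of \cite{GW}.

\begin{problem}
Which quasi-orderings have the form $\utr_L$ with $L$ finite and
sectionally complemented?
\end{problem}

\begin{problem}
Which binary relations have the form $\DD_L$ with $L$ finite?
\end{problem}

For the second question, Lemma~\ref{L:Two} gives a necessary condition,
and Theorem~\ref{T:Main} shows that it is sufficient for quasi-orderings
with the diagonal removed.

\begin{thebibliography}{9}

\bibitem{Day} A.~Day,
\emph{Characterizations of finite lattices that are bounded-homomorphic
images or sublattices of free lattices}, Canad. J. Math. \textbf{31}
(1979), 69--78.

\bibitem{FJN} R.~Freese, J.~Je\v zek, and J.\,B. Nation,
\emph{Free lattices}, Mathematical Surveys and Monographs,
Vol.~\textbf{42}, American Mathematical Society, Providence, RI, 1995.

\bibitem{GW} G.~Gr\"atzer and F.~Wehrung,
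\emph{On the number of join-irreducibles in a congruence representation
of a finite distributive lattice}, Algebra Universalis \textbf{49}
(2003), 165--178; arXiv:math/0501366.

\bibitem{SW} L.~Santocanale and F.~Wehrung,
\emph{The extended permutohedron on a transitive binary relation},
arXiv:1211.2301.

\end{thebibliography}
\end{document}
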